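# A short proof of the classification of regularised isolated codimension-2 discontinuities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatial Coulomb friction leads to piecewise-smooth systems that depend linearly on a planar unit vector. Cheesman, Kristiansen and Hogan regularised such systems and classified the phase portraits that appear after blowup. We give a short, self-contained proof of their classification. It rests on writing the layer problem as a constant matrix times a gradient, and it needs no normal form, divergence computation, index theory or Poincaré–Bendixson theorem.

**AMS subject classifications.** 34A36, 34C05, 34E15

## 1. Introduction

Dry friction and relay control are commonly modelled by piecewise-smooth dynamical systems. Filippov's convention [7] prescribes the motion of such a system along a switching surface of codimension 1. Friction at a point contact in three dimensions is different. The force is proportional to the unit vector $e(x)=x/|x|$ along the slip velocity $x\in\mathbb R^2$, so the vector field jumps only on the codimension-2 set $\Sigma=\{x=0\}$.

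Antali and Stépán [1] studied these systems through their *limit directions*, along which orbits reach or leave $\Sigma$, and found four generic cases for Coulomb friction [2]. Related classifications appear earlier in the theory of frictional impact [3, 4].

Cheesman, Kristiansen and Hogan [5] smoothed $e$ and blew up each point of $\Sigma$ to a hemisphere. Their main result classifies the resulting flow for the *$e$-linear system*

$$\dot x=A(z)e(x)+f(x,z),\qquad \dot z=B(z)e(x)+g(x,z).\tag{1.1}$$

Theorem 4.3 of [5] treats definite $A$, which includes Coulomb friction, and finds five generic phase portraits. Theorem 4.4 of [5] treats $\det A<0$. We prove both, under the same numbers, for every regularisation allowed in [5].

### 1.1. The existing argument

The proof in [5] is the only one we know. It puts $A$ in a normal form, intersects a hyperbola with a circle to count limit directions, and computes the divergence of the layer problem. Stability on the equator is then referred to index theory. Several of these steps are only outlined. In particular, negative divergence excludes closed orbits but does not by itself keep orbits bounded.

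We start instead from the fact that the smoothed unit vector is a gradient. With $c=-A^{-1}f$, the layer problem becomes

$$w'=A\nabla V(w),\qquad V(w)=\Phi(w)-c\cdot w,$$

where $\Phi$ is a smoothed norm. Three elementary functions then do the work:

- When $|c|<1$ and $A$ is negative definite, $V$ decreases along orbits.
- When $|c|>1$, a linear function increases along orbits, whatever $A$ is.
- When $|c|<1$ and $\det A<0$, the angle between a direction and the vector field in that direction is monotone.

These devices are classical. The function $\Phi$ is a smoothed form of the dissipation potential of dry friction [9], and integrating the nonlinearity to obtain a Lyapunov function goes back to Lur'e and Postnikov (see [8]). The framework and the statements are those of [5]. Our contribution is the proof.

### 1.2. Outline

Section 2 introduces the regularisation. Section 3 sets up the two charts and recovers the general Theorems 3.1 and 3.3 of [5]. The classification is proved in Section 4, and Section 5 contains two examples.

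## 2. Preliminaries

We consider

$$\dot x=U(e(x),x,z),\qquad \dot z=W(e(x),x,z),\qquad x\in\mathbb R^2,\ z\in\mathbb R^m,\tag{2.1}$$

where $U$ and $W$ are smooth and their first argument ranges over the closed unit disc. We write $K$ for the anticlockwise quarter turn, $u=u(\theta)=(\cos\theta,\sin\theta)^\top$ and $u^\perp=Ku$.

**Definition 2.1** ([5]). A *regularisation function* is a smooth $\Psi:[0,\infty)\to(0,\infty)$ such that $\Psi(0)=1$, $\Psi'\le0$, and $\Psi_1(s):=\Psi(1/s)$ extends smoothly to $s=0$. The regularised system is obtained by replacing $e(x)$ in (2.1) with $E(x/\varepsilon)$, where

$$E(w)=\frac{w}{\sqrt{|w|^2+\Psi(|w|^2)}}.$$

**Lemma 2.2.** *The map $E$ is a diffeomorphism of $\mathbb R^2$ onto the open unit disc, and $DE$ is symmetric and positive definite. Moreover $E=\nabla\Phi$, where $\Phi(w)/|w|\to1$ as $|w|\to\infty$.*

*Proof.* We have $E(ru)=L(r)u$, where

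$$L(r)=\frac{r}{(r^2+\Psi(r^2))^{1/2}},\qquad L'(r)=\frac{\Psi(r^2)-r^2\Psi'(r^2)}{(r^2+\Psi(r^2))^{3/2}}>0 .$$

Thus $L$ increases from $0$ to $1$. The matrix $DE(ru)$ has the orthonormal eigenvectors $u,u^\perp$, with positive eigenvalues $L'(r),L(r)/r$, and $DE(0)$ is the identity. Finally, take $\Phi(w)=\int_0^{|w|}L(r)\,dr$. ∎

We use linearised stability, the stable manifold theorem, and the fact that limit sets of a flow on a compact space are nonempty, compact, connected and invariant [10].

## 3. Blowup for the general regularised system

The blowup replaces each point $z$ of $\{x=0,\ \varepsilon=0\}$ by a hemisphere. For fixed $z$, put $F(e)=U(e,0,z)$.

### 3.1. Entry chart

Let $x=\rho u$, $\varepsilon=\rho\sigma$ and $dT=dt/\rho$. Then $E(x/\varepsilon)=h(\sigma)u$, where $h(\sigma)=(1+\sigma^2\Psi_1(\sigma^2))^{-1/2}$ is smooth with $h(0)=1$ and $h'(0)=0$. The equations become

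$$\sigma_T=-\sigma\,u\cdot U,\qquad \rho_T=\rho\,u\cdot U,\qquad z_T=\rho W,\qquad \theta_T=u^\perp\cdot U,\tag{3.1}$$

with $U,W$ evaluated at $(h(\sigma)u,\rho u,z)$. The coordinates in [5] are $\rho\sqrt{1+\sigma^2}$ and $\sigma/\sqrt{1+\sigma^2}$, which agree with ours to first order.

The invariant set $\sigma=0$ carries the nonsmooth system, and the invariant set $\rho=0$ lies on the hemispheres. They meet in the *equator* $\rho=\sigma=0$. Define

$$R(\theta)=u\cdot F(u),\qquad \Theta(\theta)=u^\perp\cdot F(u).$$

At a zero of $\Theta$, put $\lambda_\rho=R$ and $\lambda_\theta=\Theta'$, so that $F(u)=\lambda_\rho u$. The zero is *radially* attracting or repelling according as $\lambda_\rho<0$ or $\lambda_\rho>0$. It is *angularly* attracting or repelling according as $\lambda_\theta<0$ or $\lambda_\theta>0$.

**Proposition 3.1.**

(a) *On $\rho=0$, $z$ is constant. The flow on the equator is $\theta_T=\Theta(\theta)$.*

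(b) *At a zero of $\Theta$, the eigenvalues are $-\lambda_\rho$, $\lambda_\rho$, $\lambda_\theta$ and $m$ zeros, and the $\sigma$-axis is an eigendirection for $-\lambda_\rho$. If $\lambda_\rho<0$, a stable manifold extends into $\rho>0$ within $\sigma=0$, and an unstable manifold extends into $\sigma>0$ within $\rho=0$. If $\lambda_\rho>0$, the stabilities are exchanged.*

(c) *If $\Theta$ has no zeros, the equator is a closed orbit. Its multipliers in $\rho$ and $\sigma$ are $\exp(\mathcal I)$ and $\exp(-\mathcal I)$, where $\mathcal I=\int_0^{2\pi}R/|\Theta|\,d\theta$.*

*Proof.* (a) This is read off from (3.1).

(b) The linearisation is triangular in the order $(\sigma,\rho,z,\theta)$, and $\sigma$ decouples because $h'(0)=0$. Apply the stable manifold theorem in $\sigma=0$ and in $\rho=0$.

(c) Integrate the linearised equations $\rho_T=R\rho$ and $\sigma_T=-R\sigma$ over one period. ∎

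### 3.2. Scaling chart

Let $x=\varepsilon w$ and $\tau=t/\varepsilon$. Setting $\varepsilon=0$ freezes $z$ and leaves the *layer problem*

$$w'=F(E(w)).\tag{3.2}$$

Its vector field is bounded, so its orbits exist for all $\tau$. The charts are related by $w=u/\sigma$. Hence the closed hemisphere is the $w$-plane with the equator added at infinity. After multiplication by $\sqrt{1+|w|^2}$, (3.2) extends smoothly to it, and we take limit sets in this compact space.

**Proposition 3.2.** *Let $c(z)$ be smooth, with $|c(z)|<1$ and $U(c(z),0,z)=0$. Put $M=D_eU(c(z),0,z)$.*

(a) *The set $C=\{w=E^{-1}(c(z))\}$ is a critical set, that is, a set of equilibria of the layer problem.*

(b) *The layer Jacobian on $C$ is $J=M\,DE$. If $\det M<0$, then $C$ is of saddle type for every $\Psi$. If $\det M>0$ and $\operatorname{tr}J\ne0$, it is of node or focus type, and its stability may depend on $\Psi$.*

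(c) *The slow flow on $C$ is $\dot z=W(c(z),0,z)$, independently of $\Psi$.*

(d) *For small $\varepsilon>0$, a compact normally hyperbolic part of $C$ perturbs to an $O(\varepsilon)$-close locally invariant manifold, on which the flow is $O(\varepsilon)$-close to the slow flow.*

*Proof.* Parts (a) and (c) follow by substitution. Part (b) follows from the chain rule and $\det DE>0$; for the dependence on $\Psi$, see Section 5.2. Part (d) is Fenichel's theorem [6], applied to the smooth slow–fast system in $(w,z)$, and is not used below. ∎

## 4. Classification of the $e$-linear system

We now take (1.1), fix $z$, and write $A,B,f,g$ for the values at $(0,z)$. As in [5], $A$ is invertible. Then

$$F(e)=A(e-c),\qquad c=-A^{-1}f.$$

Reversing time changes the signs of $A$ and $f$ and leaves $c$ unchanged.

**Proposition 4.1** ([5, Theorem 4.1]). *If $|c|<1$, the layer problem has exactly one equilibrium $w_*$. The slow flow is then $\dot z=-BA^{-1}f+g$, which is the Filippov sliding vector field. If $|c|\ge1$, the layer problem has no equilibrium.*

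*Proof.* Equilibria solve $E(w)=c$, so Lemma 2.2 applies, and the slow flow is $Bc+g$. The convex hull of the limiting vectors at $\Sigma$ is $\{(F(e),Be+g):|e|\le1\}$. Only $e=c$ gives a vector tangent to $\Sigma$. ∎

Call $(A,f)$ *generic* if $|c|\neq1$ and all zeros of $\Theta$ are simple. This condition is open. It is also dense: scaling $f$ achieves $|c|\ne1$, and replacing $A$ by $A+sK$ adds the constant $s$ to $\Theta$, which has finitely many critical values.

The function $\Theta$ is a trigonometric polynomial of degree at most $2$. So generically

$$\Theta\text{ has }0,\ 2\text{ or }4\text{ zeros, and }\lambda_\theta\text{ alternates in sign around the equator.}\tag{4.1}$$

On the hemisphere, a zero of $\Theta$ has eigenvalues $-\lambda_\rho$ and $\lambda_\theta$. We call it a *source*, *saddle* or *sink* when $(\lambda_\rho,\lambda_\theta)$ has signs $(-,+)$, $(-,-)$ or $(+,-)$, respectively.

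The situation $|c|>1$ can be handled for all $A$ at once.

**Lemma 4.2.** *Let $(A,f)$ be generic with $|c|>1$.*

(a) *The equator splits into two half-circles, each containing an odd number of equilibria. Those in one half are radially repelling, and those in the other are radially attracting.*

(b) *Every layer orbit tends to the equator as $\tau\to\pm\infty$. If only one equilibrium is radially repelling, then it is a sink and every layer orbit converges to it.*

*Proof.* Put $\ell=-A^{-\top}c$. For $|e|\le1$,

$$\ell\cdot F(e)=|c|^2-c\cdot e\ \ge\ |c|^2-|c|>0.\tag{4.2}$$

(a) Let $\Gamma$ be the half-circle $\{\ell\cdot u>0\}$. At its endpoints $u^\perp=\pm\ell/|\ell|$, so by (4.2) the equatorial flow points into $\Gamma$ at both. Hence $\Theta$ changes sign an odd number of times in each half. At a zero, (4.2) reads $\lambda_\rho\,\ell\cdot u>0$, so $\lambda_\rho$ is positive in $\Gamma$ and negative in the other half.

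(b) By (4.2), $\ell\cdot w\to\pm\infty$ as $\tau\to\pm\infty$. So every layer orbit tends to the equator, and its $\omega$-limit set lies in $\overline\Gamma$. If $\Gamma$ contains only one zero $q$, then $q$ attracts all of $\overline\Gamma$ and is therefore a sink. The $\omega$-limit set is closed and invariant, so it contains $q$. Since $q$ is a sink, the orbit converges to $q$. ∎

### 4.1. Case I

In [5], $A$ is rotated into the form $\left(\begin{smallmatrix}a&-b\\ b&d\end{smallmatrix}\right)$, and Case I is $a,d<0$, up to time reversal. Since $a$ and $d$ are the eigenvalues of the symmetric part of $A$, this says that

$$v\cdot Av<0\quad\text{for all }v\ne0 .\tag{4.3}$$

Differentiating $\Theta=u^\perp\cdot F(u)$ then gives

$$R+\Theta'=u^\perp\cdot Au^\perp<0.\tag{4.4}$$

As in [5], a *phase portrait* records the equilibria and closed orbits, their stability, their cyclic order on the equator, and the connections between them. Nodes are not distinguished from foci, nor a portrait from its mirror image.

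**Theorem 4.3.** *Assume (4.3), and let $\Psi$ be any regularisation function.*

(a) *If $|c|<1$, there is a unique critical set, and every layer orbit converges to it. All equilibria on the equator are radially attracting. Generically there are $0$, $2$ or $4$ of them.*

(b) *If $|c|>1$, there is no critical set. Generically there are $2$ or $4$ equilibria on the equator. Exactly one of these is radially repelling, and every layer orbit converges to it.*

(c) *There are exactly five generic phase portraits, listed in Table 1.*

| Portrait | $w_*$ | Equator, in cyclic order | Example $A$ | $f^\top$ | $\Theta$ |
|---|---|---|---|---|---|
| P1 | sink | closed orbit | $-I+K$ | $(0,0)$ | $1$ |
| P2 | sink | source, saddle | $-I$ | $(\tfrac12,0)$ | $-\tfrac12\sin\theta$ |
| P3 | sink | source, saddle, source, saddle | $\operatorname{diag}(-1,-4)$ | $(0,0)$ | $-3\sin\theta\cos\theta$ |
| P4 | none | sink, source | $-I$ | $(2,0)$ | $-2\sin\theta$ |
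| P5 | none | sink, source, saddle, source | $\operatorname{diag}(-1,-4)$ | $(2,0)$ | $-\sin\theta\,(3\cos\theta+2)$ |

*Table 1. The five portraits on the hemisphere. In every example $c=f$.*

*Proof.* The statements about the existence and uniqueness of the critical set are Proposition 4.1.

(a) Let $V(w)=\Phi(w)-c\cdot w$. By Lemma 2.2, $V\to\infty$ as $|w|\to\infty$, and $\nabla V=E-c$ vanishes only at $w_*$. So $w_*$ is the unique minimum of $V$. The layer problem is $w'=A\nabla V$, and therefore

$$V'=\nabla V\cdot A\nabla V.$$

Since $E^{-1}$ is continuous at $c$, $|\nabla V|$ is bounded away from zero outside any neighbourhood of $w_*$. By (4.3), $V'$ is at most a negative constant there. Thus every orbit enters, and stays in, each set $\{V<V(w_*)+\eta\}$ with $\eta>0$, and so converges to $w_*$. The same bound shows that on every orbit other than $w_*$, $V\to\infty$ as $\tau\to-\infty$. Such orbits therefore tend to the equator in backward time.

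At a zero of $\Theta$ we have $A(u-c)=\lambda_\rho u$. Hence

$$\lambda_\rho\,(1-u\cdot c)=(u-c)\cdot A(u-c)<0,$$

which gives $\lambda_\rho<0$. The count is (4.1).

(b) The count follows from (4.1) and Lemma 4.2(a). By (4.4), every radially repelling zero has $\lambda_\theta<0$. These zeros are consecutive by Lemma 4.2(a), while $\lambda_\theta$ alternates in sign, so there is only one. Now apply Lemma 4.2(b).

(c) By (a), (b) and (4.1), every generic system belongs to one row of Table 1. The rows are distinct, and the examples show that each occurs. It remains to see that the row determines the connections.

In each row, all layer orbits converge to the unique sink. Take a layer orbit other than $w_*$, and let $\Lambda$ be its $\alpha$-limit set. We have shown that $\Lambda$ lies in the equator.

In P1, invariance forces $\Lambda$ to be the whole equator. This closed orbit repels on the hemisphere and attracts in $\sigma=0$, because (4.4) gives $\mathcal I<-\int_0^{2\pi}\Theta'/|\Theta|\,d\theta=0$.

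In P2–P5, every nonstationary point of the equator tends to a source in backward time. If $\Lambda$ contained such a point, it would contain that source. But an $\alpha$-limit set containing a source consists of that source alone. So $\Lambda$ contains only equilibria and, being connected, is a single source or saddle.

Each saddle has its stable manifold along the equator, so it emits exactly one layer orbit, its separatrix. All other nonstationary layer orbits come from a source. If there are two sources, the separatrices and the sink form an arc that cuts the hemisphere into two regions, with one source in each. This determines every connection. ∎

**Remark.** The sink $w_*$ is hyperbolic, so Proposition 3.2(d) applies to it. Indeed $\det J>0$. Also, if $\xi_1,\xi_2$ are orthonormal eigenvectors of $DE(w_*)$ with eigenvalues $\mu_1,\mu_2>0$, then $\operatorname{tr}J=\sum_i\mu_i\,\xi_i\cdot A\xi_i<0$.

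### 4.2. Case II

This case is defined by $\det A<0$, which forces $a$ and $d$ to have opposite signs.

**Theorem 4.4.** *Assume $\det A<0$, and let $\Psi$ be any regularisation function.*

(a) *If $|c|<1$, there is a unique critical set, and it is of saddle type. There are exactly four equilibria on the equator, and $\lambda_\rho\lambda_\theta<0$ at each.*

(b) *If $|c|>1$, there is no critical set. Generically there are $2$ or $4$ equilibria on the equator, and up to time reversal the portrait is P4 or P5.*

*Proof.* The statements about the critical set follow from Propositions 4.1 and 3.2(b).

(a) As $\theta$ runs over a period, $u-c$ turns once anticlockwise about the origin. It does so monotonically, because $\det(u-c,u^\perp)=1-u\cdot c>0$. Since $A$ reverses orientation, $F(u)=A(u-c)$ turns monotonically once clockwise.

The angle $\delta(\theta)=\arg F(u)-\theta$ therefore has $\delta'<0$ and falls by $4\pi$ over a period. Now $R=|F|\cos\delta$ and $\Theta=|F|\sin\delta$. So $\Theta$ has exactly four zeros, and at each of them $\lambda_\rho\ne0$ and $\lambda_\theta=\lambda_\rho\delta'$.

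(b) By (4.1) and Lemma 4.2(a), there are $2$ or $4$ equilibria, and one of the half-circles contains only one. After reversing time if necessary, that one is radially repelling. Lemma 4.2(b) and (4.1) then put the system in row P4 or P5. The connections follow as in Theorem 4.3(c), where nothing else was used for these rows. Both rows occur, as Section 5.1 shows. ∎

## 5. Examples

### 5.1. Case II without a critical set

Take $A=\operatorname{diag}(-1,2)$ and $f=(k,0)^\top$. Then $c=f$ and $\Theta=\sin\theta\,(3\cos\theta-k)$.

For $k=4$ there are two equilibria on the equator, and the portrait is P4. For $k=2$ there are four, with $\lambda_\rho=1,2,-3,2$ in cyclic order. Three are radially repelling, so the portrait is the time reverse of P5. The pair $(-A,-f)$, also in Case II, gives P5 itself.

### 5.2. Stability that depends on the regularisation

If $c=0$, then $J=A$, so nodes and foci of either stability occur. For dependence on $\Psi$, we use the family $\Psi(s)=3/(3+(4s)^n)$ from [5], with

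$$A=\begin{pmatrix}1&-2\\2&-1\end{pmatrix},\qquad c=(\tfrac12,0)^\top.$$

For every $n$ we have $w_*=(\tfrac12,0)^\top$ and $DE(w_*)=\operatorname{diag}(\tfrac34+\tfrac{3n}{16},\,1)$. Hence $\det J>0$ and $\operatorname{tr}J=(3n-4)/16$. The critical set is stable for $n=1$ and unstable for $n=2$.

## 6. Discussion and conclusions

The classification of [5] follows from the three monotone functions $V$, $\ell\cdot w$ and $\delta$. The convergence argument in Theorem 4.3(a) does not use planarity, so it applies unchanged to $x\in\mathbb R^k$ for any $k$.

The proof of Theorem 4.4(b) does not use the sign of $\det A$. It therefore also settles Case III of [5], where $\det A>0$ and the symmetric part of $A$ is indefinite, whenever $|c|>1$. When $|c|<1$, the dynamics in Case III can depend on $\Psi$, as in Section 5.2. That situation is not classified in [5] or here.
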